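# A short proof of moderate deviations for functions of Gaussian fields and for random complex zeroes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsirelson proved linear response and moderate deviations for planar fields $\psi(G_t)$ with $G$ Gaussian, and hence for the zeroes of the Gaussian Entire Function. He showed that these fields are "splittable" and applied a multiscale theory developed in three earlier papers. We give a direct proof from two inequalities, both obtained by Gaussian integration by parts. It works in every dimension, needs no regularity of $\psi$, and removes the logarithmic gap in the range of moderate deviations. The first inequality also gives a short proof of the splittability theorem itself, without stationarity.

## 1. Introduction

### Setting

Let $Z$ be a standard Gaussian vector in $\mathbb R^m$ and $w$ an $\mathbb R^m$-valued white noise on $\mathbb R^d$. We study
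$$X_t=\psi(G_t),\qquad G_t=(\varphi\star w)_t=\int\varphi(t,s)\,w(ds),\qquad t\in\mathbb R^d .$$
The $m\times m$ matrix kernel $\varphi$ and the function $\psi:\mathbb R^m\to\mathbb R$ are measurable and satisfy
$$\int\varphi(t,s)\varphi(t,s)^\top ds=\mathrm{Id},\qquad \|\varphi(t,s)\|\le k(t-s)\ \text{ for some }k\in L^1(\mathbb R^d),\tag{1}$$
$$\mathbb E\,\psi(Z)=0,\qquad \mathbb E\,e^{\kappa|\psi(Z)|}<\infty\ \text{ for some }\kappa>0.\tag{2}$$
Matrix norms are operator norms. Lebesgue null sets play no role, so we take $\varphi$ and $\psi$ to be Borel. Real fields are the case $m=1$. Complex fields are included in the case $m=2$, by identifying the value $z\in\mathbb C$ with $\sqrt2(\operatorname{Re}z,\operatorname{Im}z)$.

A *test function* is a bounded measurable function with bounded support. We write $X(f)=\int f(t)X_t\,dt$ and $h_r(t)=h(t/r)$.

### Previously known results

Tsirelson [T5] treats real and complex fields in dimension $d=2$. In addition to (1) and (2), he assumes that for some $\delta\in(0,1]$,
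$$k(t)=A(1+|t|)^{-\alpha/2}\quad\text{with}\quad \alpha>d(1+2/\delta),\tag{3}$$
$$\log\mathbb E\exp\Big|\psi\Big(\frac{Z+x+y}2\Big)-\psi\Big(\frac{Z+x-y}2\Big)\Big|\le C|y|^\delta\qquad\text{for all }x,y\in\mathbb R^m.\tag{4}$$
He also assumes that $\varphi$ is shift invariant, up to unimodular factors in the complex case.

His main theorem [T5, Theorems 5.14, 5.23, 5.25] says that $X$ is then *splittable*, a coupling property recalled in Section 5. For stationary $X$, he then applies [T4, Theorem 1.5], whose proof uses [T2, T3]. This gives the conclusions of Corollary 2 below (for continuous $h$) and of Corollary 3, but only in the ranges
$$\lambda\log^2r\to0,\qquad (c\log^2r)/r\to0 .$$

The result for zeroes first appeared in [T08], with the same restriction. Nazarov and Sodin [NS, §1.4.4] describe its proof as "quite intricate", and I know of no proof by another method. Asymptotic normality for the zeroes is due to Sodin and Tsirelson [ST]; for the variance constant see [NS]. Earlier results in dimension one, under regularity assumptions on $\psi$, are in [DGW, T07].

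### Results

**Theorem 1.** *Assume (1) and (2). Then, uniformly over test functions $f$,*
$$\log\mathbb E\,e^{X(f)}=\tfrac12\operatorname{Var}X(f)+o\big(\|f\|_2^2\big)\qquad\text{as }\|f\|_\infty\to0 .$$

**Corollary 2.** *Assume also that $\mathbb EX_tX_s=\rho(t-s)$, as holds when $X$ is stationary. Then $\rho\in L^1$. Put $\sigma^2=\int\rho$. For every test function $h$,*
$$\lim_{r\to\infty,\ \lambda\to0}\ \frac1{r^d\lambda^2}\log\mathbb E\,e^{\lambda X(h_r)}=\frac12\sigma^2\|h\|_2^2,\tag{5}$$
*and, if $\sigma\|h\|_2\neq0$,*
$$\lim_{c\to\infty,\ c/r^{d/2}\to0}\ \frac1{c^2}\log\mathbb P\Big(X(h_r)\ge c\,\sigma\|h\|_2\,r^{d/2}\Big)=-\frac12.\tag{6}$$
*Also $r^{-d/2}X(h_r)\to N(0,\sigma^2\|h\|_2^2)$ in distribution and with all moments.*

Let $F(z)=\sum_{n\ge0}\eta_nz^n/\sqrt{n!}$ be the Gaussian Entire Function, where the $\eta_n$ are independent standard complex Gaussians.

**Corollary 3.** *Let $h\in C_c^2(\mathbb C)$ be real and nonzero, and put*
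$$N_r=\sum_{F(z)=0}h(z/r)-\frac{r^2}\pi\int h,\qquad \sigma_h^2=\frac{\zeta(3)}{16\pi}\|\Delta h\|_2^2 .$$
*Then*
$$\lim_{r\to\infty,\ \lambda\to0}\frac{\log\mathbb E\,e^{\lambda r^2N_r}}{r^2\lambda^2}=\frac{\sigma_h^2}2,\qquad \lim_{c\to\infty,\ c/r\to0}\frac{\log\mathbb P(rN_r\ge c\,\sigma_h)}{c^2}=-\frac12,$$
*and $rN_r\to N(0,\sigma_h^2)$ in distribution and with all moments.*

Our proofs of these statements do not use splittability. To recover the main theorem of [T5] in full, we prove that too.

**Theorem 4.** *Under (1)–(4), in any dimension and with no invariance assumption, $X$ is splittable. In particular, $\log|F(z)|-\frac12|z|^2+\frac12\gamma_{\rm Euler}$ is splittable.*

### What is new

The earlier proof approximates in space. It cuts the field into independent pieces and controls the errors by induction on scale and dimension. We approximate the function $\psi$ instead. A decoupling inequality (Lemma 5) shows that an error small in Gaussian $L^2$ is negligible even for exponential moments. So we may take $\psi$ smooth, and then two applications of the Gaussian covariance identity finish the proof (Lemma 6).

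As a result, the limit theorems hold in the whole moderate range, without condition (4), and with (3) weakened to $k\in L^1$. For Theorem 4, Lemma 5 replaces the lattice sampling and "noisy sequences" of [T5], and one formula produces all the iterated splits.

The two lemmas are of known types, and we prove both. Lemma 5 is a form of the inequality of Klein, Landau and Shucker [KLS]; see [CDP] for vector versions and semigroup proofs, and [LH] for continuous versions. Lemma 6 combines the covariance method of [BGH] with the idea of Chatterjee's second-order Poincaré inequality [C]; a related estimate appears in [K]. Beyond basic Gaussian calculus, the only result we quote is the Gärtner–Ellis theorem.

## 2. Two Gaussian inequalities

Expanding the noise in an orthonormal basis, we can write each Gaussian field in this paper as $U_t=\sum_n\xi_n\varphi_n(t)$. Here the $\xi_n$ are independent $N(0,1)$ variables and the $\varphi_n:\mathbb R^d\to\mathbb R^m$ are measurable. Call $U$ *$p$-bounded* if
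$$\operatorname{Var}\int\langle v(t),U_t\rangle\,dt=\sum_n\Big(\int\langle v,\varphi_n\rangle\Big)^2\le p\|v\|_2^2\tag{7}$$
for all $\mathbb R^m$-valued test functions $v$. By duality, (7) gives
$$\Big\|\sum_ny_n\varphi_n\Big\|_2^2\le p\sum_ny_n^2\qquad\text{for every finite sequence }y.\tag{8}$$
For $U=G$, the variance in (7) equals $\int\big|\int\varphi(t,s)^\top v(t)\,dt\big|^2ds$. By Young's inequality, $G$ is therefore $p$-bounded with $p=\|k\|_1^2$.

We use the Ornstein–Uhlenbeck semigroup $P_\tau g(x)=\mathbb E\,g(e^{-\tau}x+\sqrt{1-e^{-2\tau}}Z)$, in any dimension, and its generator $L=\Delta-x\cdot\nabla$.

**Lemma 5 (decoupling).** *Let $U$ be $p$-bounded, with $\operatorname{Cov}U_t\ge\mathrm{Id}$ for all $t$. Let $V_t(x)$ be jointly Borel. Assume either that $V\ge0$, or that $V_t=0$ for $t$ outside a bounded set and $\int\mathbb E|V_t(U_t)|\,dt<\infty$. Then*
$$\log\mathbb E\exp\int V_t(U_t)\,dt\ \le\ \frac1p\int\log\mathbb E\,e^{pV_t(U_t)}\,dt .\tag{9}$$

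*Proof.* The field $(\operatorname{Cov}U_t)^{-1/2}U_t$ is still $p$-bounded, so we may assume that $\operatorname{Cov}U_t=\sum_n\varphi_n(t)\varphi_n(t)^\top=\mathrm{Id}$. By truncation and monotone convergence, we may assume that $V$ is bounded and vanishes for $t$ outside a bounded set.

For $\tau>0$ put
$$u_t=\tfrac1p\log P_\tau e^{pV_t},\qquad Y_\tau=\int u_t(U_t)\,dt,\qquad v(t)=\nabla u_t(U_t).$$
The functions $u_t$ are smooth and satisfy $\partial_\tau u_t=Lu_t+p|\nabla u_t|^2$. Their derivatives in $x$ are bounded, uniformly in $t$ and locally uniformly in $\tau$.

Write $\partial_n=\partial/\partial\xi_n$, so that $\partial_nY_\tau=\int\langle v,\varphi_n\rangle$. Integration by parts in $\xi_n$ gives
$$\mathbb E\big[e^{Y_\tau}\xi_n\langle v(t),\varphi_n(t)\rangle\big]=\mathbb E\Big[e^{Y_\tau}\Big(\varphi_n(t)^\top\nabla^2u_t(U_t)\,\varphi_n(t)+\langle v(t),\varphi_n(t)\rangle\,\partial_nY_\tau\Big)\Big].$$
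Integrating in $t$ and summing over $n$, we get
$$\mathbb E\Big[e^{Y_\tau}\int Lu_t(U_t)\,dt\Big]=-\mathbb E\Big[e^{Y_\tau}\sum_n(\partial_nY_\tau)^2\Big].$$
Apply the inequality in (7) to each realization of $v$. It yields
$$\frac d{d\tau}\mathbb E\,e^{Y_\tau}=\mathbb E\Big[e^{Y_\tau}\Big(p\|v\|_2^2-\sum_n(\partial_nY_\tau)^2\Big)\Big]\ge0 .$$
The variables $Y_\tau$ are uniformly bounded. They converge in $L^1$ to $\int V_t(U_t)\,dt$ as $\tau\to0$, and to the right side of (9) as $\tau\to\infty$. ∎

**Lemma 6.** *Let $\Phi\in C^2(\mathbb R^N)$ satisfy $|\nabla\Phi|\le a$ and $\|\nabla^2\Phi\|\le b$. Under the standard Gaussian measure,*
$$\big|\log\mathbb E\,e^\Phi-\mathbb E\Phi-\tfrac12\operatorname{Var}\Phi\big|\le\tfrac12a^2b .$$

*Proof.* Put $R=\int_0^\infty e^{-\tau}P_\tau\,d\tau$. For functions in the Gaussian Sobolev space $W^{1,2}$ we have the classical identity
$$\operatorname{Cov}(g_1,g_2)=\mathbb E\langle R\nabla g_1,\nabla g_2\rangle .$$
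It follows from $g_1-\mathbb Eg_1=-\int_0^\infty LP_\tau g_1\,d\tau$, integration by parts, and $\nabla P_\tau=e^{-\tau}P_\tau\nabla$.

Assume $\mathbb E\Phi=0$ and let $T=\langle R\nabla\Phi,\nabla\Phi\rangle$, so that $\mathbb ET=\operatorname{Var}\Phi$. The vector field $R\nabla\Phi$ is bounded by $a$ and its derivative by $b/2$. Hence $|\nabla T|\le\frac32ab$. For $\lambda\ge0$, two applications of the identity give
$$\mathbb E[\Phi e^{\lambda\Phi}]=\lambda\,\mathbb E[Te^{\lambda\Phi}],\qquad |\operatorname{Cov}(T,e^{\lambda\Phi})|\le\tfrac32ab\cdot\lambda a\,\mathbb E\,e^{\lambda\Phi}.$$
Thus $\big|\frac d{d\lambda}\log\mathbb Ee^{\lambda\Phi}-\lambda\operatorname{Var}\Phi\big|\le\frac32a^2b\lambda^2$. Integrate over $0\le\lambda\le1$. ∎

## 3. Proof of Theorem 1

Write
$$S_g=\int f(t)\,g(G_t)\,dt,\qquad \Lambda(Y)=\log\mathbb Ee^Y,\qquad \|g\|_\gamma^2=\mathbb E\,g(Z)^2 .$$

**Step 1: a bound for rough functions.** If $g$ satisfies (2), then $\log\mathbb Ee^{xg(Z)}\le x^2\|g\|_\gamma^2$ for all small $|x|$. So Lemma 5 gives
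$$\Lambda(qS_g)\le p\,q^2\|g\|_\gamma^2\|f\|_2^2\tag{10}$$
whenever $|q|\,\|f\|_\infty$ is below a positive threshold depending only on $g$ and $p$. Letting $q\to0$, we also get, for every test function $f$,
$$\operatorname{Var}S_g\le2p\|g\|_\gamma^2\|f\|_2^2.\tag{11}$$

**Step 2: smooth functions.** Let $g$ be a $C_c^\infty$ function minus its Gaussian mean. Write $G_t=\sum_n\xi_n\varphi_n(t)$ and set
$$\Phi(x)=\int f(t)\,g\Big(\sum_{n\le N}x_n\varphi_n(t)\Big)dt,\qquad x\in\mathbb R^N .$$
By (8), the derivatives of $\Phi$ along a unit vector $y$ satisfy
$$|\partial_y\Phi|\le\sqrt p\,\|\nabla g\|_\infty\|f\|_2,\qquad |\partial_y^2\Phi|\le p\,\|\nabla^2g\|_\infty\|f\|_\infty .$$
As $N\to\infty$, the variables $\Phi(\xi_1,\dots,\xi_N)$ stay uniformly bounded and tend to $S_g$ in probability. Lemma 6 therefore gives
$$\big|\Lambda(S_g)-\tfrac12\operatorname{Var}S_g\big|\le\tfrac12p^2\|\nabla g\|_\infty^2\|\nabla^2g\|_\infty\,\|f\|_\infty\|f\|_2^2.\tag{12}$$

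**Step 3: approximation.** Fix $\varepsilon\in(0,\frac12)$. Write $\psi=g+\chi$, with $g$ as in Step 2 and $\|\chi\|_\gamma\le\varepsilon$. Since $g$ is bounded and centered, $\chi$ satisfies (2). By convexity of $\Lambda$,
$$(1+\varepsilon)\Lambda\Big(\frac{S_g}{1+\varepsilon}\Big)-\varepsilon\Lambda\Big(-\frac{S_\chi}\varepsilon\Big)\ \le\ \Lambda(S_\psi)\ \le\ (1-\varepsilon)\Lambda\Big(\frac{S_g}{1-\varepsilon}\Big)+\varepsilon\Lambda\Big(\frac{S_\chi}\varepsilon\Big).$$
Once $\|f\|_\infty$ is small enough, (10) and (12) give
$$\varepsilon\Lambda\Big(\pm\frac{S_\chi}\varepsilon\Big)\le p\varepsilon\|f\|_2^2,\qquad \Big|(1\pm\varepsilon)\Lambda\Big(\frac{S_g}{1\pm\varepsilon}\Big)-\frac{\operatorname{Var}S_g}{2(1\pm\varepsilon)}\Big|\le\varepsilon\|f\|_2^2 .$$
By (11), applied to $\psi$ and to $\chi$,
$$\frac{\operatorname{Var}S_g}{1\pm\varepsilon}=\operatorname{Var}S_\psi+O(\varepsilon\|f\|_2^2),$$
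with a constant depending only on $p$ and $\|\psi\|_\gamma$. Hence $\Lambda(S_\psi)=\frac12\operatorname{Var}S_\psi+O(\varepsilon\|f\|_2^2)$ for all sufficiently small $\|f\|_\infty$. Since $S_\psi=X(f)$ and $\varepsilon$ is arbitrary, the theorem follows. ∎

## 4. Proofs of the corollaries

**Proof of Corollary 2.** We first recall Gebelein's bound
$$|\mathbb EX_tX_s|\le\|\psi\|_\gamma^2\,\|\mathbb EG_tG_s^\top\| .$$
To see it, apply separate orthogonal maps to $G_t$ and $G_s$ to make their cross-covariance diagonal, with entries $\theta_j\in[0,1]$. The normalized Hermite polynomials of the two vectors then have covariances $\mathbf 1_{\mu=\nu}\prod_j\theta_j^{\mu_j}$, where $\mu,\nu$ are multi-indices. Since $\psi$ has no constant term, Cauchy–Schwarz gives the bound.

By (1), $\|\mathbb EG_tG_s^\top\|\le\int k(t-u)k(s-u)\,du$, which is an integrable function of $t-s$. Thus $\rho\in L^1$, and by dominated convergence
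$$r^{-d}\operatorname{Var}X(h_r)=\int\rho(u)\int h(x)h(x+u/r)\,dx\,du\ \longrightarrow\ \sigma^2\|h\|_2^2 .$$
Theorem 1 with $f=\lambda h_r$ now gives (5). Taking $\lambda=\theta r^{-d/2}$ for each real $\theta$ gives convergence of the moment generating functions. This implies convergence in distribution and of all moments.

For (6) we use the following case of the Gärtner–Ellis theorem [DZ, Theorem 2.3.6]. If $b_n\to\infty$ and $b_n^{-1}\log\mathbb Ee^{\theta b_nY_n}\to\theta^2/2$ for every real $\theta$, then $b_n^{-1}\log\mathbb P(Y_n\ge1)\to-1/2$. Along any sequence of pairs $(c,r)$ as in (6), take
$$b=c^2,\qquad Y=\frac{X(h_r)}{c\,\sigma\|h\|_2\,r^{d/2}} .$$
The hypothesis is then (5) with $\lambda=\theta c/(\sigma\|h\|_2r^{d/2})\to0$. ∎

**Proof of Corollary 3.** Take complex white noise on $\mathbb C$ and the kernel
$$\varphi(z,s)=\pi^{-1/2}e^{z\bar s-|z|^2/2-|s|^2/2}.$$
Since $|\varphi(z,s)|=\pi^{-1/2}e^{-|z-s|^2/2}$, condition (1) holds. The functions $\bar s^{\,n}e^{-|s|^2/2}/\sqrt{\pi n!}$ are orthonormal, so expanding $e^{z\bar s}$ shows that $G_z=F(z)e^{-|z|^2/2}$ in law. As $|G_z|^2$ is a standard exponential variable, $\psi(z)=\log|z|+\frac12\gamma_{\rm Euler}$ satisfies (2).

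We recall the computation of the covariance. With $q=|\mathbb EG_z\overline{G_{z'}}|^2=e^{-|z-z'|^2}$, we have
$$\mathbb E\,e^{-a|G_z|^2-b|G_{z'}|^2}=\frac1{(1+a)(1+b)-qab},\qquad \log x=\int_0^\infty\frac{e^{-a}-e^{-ax}}a\,da .$$
Expanding in powers of $q$ gives
$$4\,\mathbb EX_zX_{z'}=\sum_{n\ge1}q^n\Big(\int_0^\infty\frac{a^{n-1}\,da}{(1+a)^{n+1}}\Big)^2=\sum_{n\ge1}\frac{e^{-n|z-z'|^2}}{n^2}.$$
So Corollary 2 applies, with $\sigma^2=\pi\zeta(3)/4$.

The counting measure of the zeroes is $\frac1{2\pi}\Delta\log|F|=\frac1\pi+\frac1{2\pi}\Delta X$ in the sense of distributions. Hence $r^2N_r=\frac1{2\pi}X\big((\Delta h)_r\big)$. Apply Corollary 2 to the test function $\Delta h/(2\pi)$. ∎

## 5. Splittability

We state [T4, Definitions 1.1–1.4], keeping the coordinates in place rather than shifting and permuting them after each cut.

A *split* of a field $Y$ is a triple $(Y^0,Y^-,Y^+)$ of fields distributed as $Y$, with $Y^-$ and $Y^+$ independent. For $a\in\mathbb R^d$, let $H_i^+=\{t:t_i\ge a_i\}$ and $H_i^-=\{t:t_i<a_i\}$. The field equal to $Y^\pm-Y^0$ on $H_i^\pm$ is called a *leak* of $Y$ along $\{t_i=a_i\}$.

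For $I\subset\{1,\dots,d\}$, the set of directions already cut, put
$$Q_I(a)=\{t:\ a_j\le t_j<a_j+1\text{ for all }j\notin I\}.$$
By downward induction on $I$, a centered field $Y$ is called *$I$-splittable* if, for every $a\in\mathbb R^d$:

* $\mathbb E\exp\int_{Q_I(a)}|Y_t|\,dt\le2$;
* for each $i\notin I$, some leak of $Y$ along $\{t_i=a_i\}$ is $(I\cup\{i\})$-splittable.

The field $X$ is *splittable* if $X/C_0$ is $\emptyset$-splittable for some constant $C_0>0$.

Assume (1)–(4), and let
$$\Gamma_i=\{t:\ |t_j-a_j|\le1+|t_i-a_i|\text{ for all }j\}.$$
We need only one estimate. Resampling the noise, passing to sum and difference, restricting to cones, and the final use of Jensen's inequality are ideas from [T5].

**Lemma 7.** *Let $H$ be $H_i^+$ or $H_i^-$. Let $\omega$ be a white noise, and obtain $\omega'$ by resampling $\omega$ independently outside $H$. Then*
$$\mathbb E\exp\Big(\frac1{4p}\int_{\Gamma_i\cap H}\big|\psi((\varphi\star\omega)_t)-\psi((\varphi\star\omega')_t)\big|\,dt\Big)\le M,$$
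*where $M<\infty$ does not depend on $a$, $i$ or $H$.*

*Proof.* The pair $(\omega,\omega')$ is Gaussian and exchangeable. Hence $U=\varphi\star(\omega+\omega')$ and $D=\varphi\star(\omega-\omega')$ are independent. The field $U$ is $4p$-bounded, and $\operatorname{Cov}U_t\ge2\,\mathrm{Id}$.

In particular, $U_t$ is distributed as $Z$ plus an independent vector, so (4) holds with $U_t$ in place of $Z+x$. Condition on $D$ and apply Lemma 5 to $U$, with
$$V_t(x)=\frac{\mathbf 1_{\Gamma_i\cap H}(t)}{4p}\Big|\psi\Big(\frac{x+D_t}2\Big)-\psi\Big(\frac{x-D_t}2\Big)\Big| .$$
This bounds the expectation in the lemma by
$$\mathbb E\exp\Big(\frac C{4p}\int_{\Gamma_i\cap H}|D_t|^\delta dt\Big).\tag{13}$$

For $t\in H$, condition (3) gives
$$\|\operatorname{Cov}D_t\|\le2\int_{H^c}k(t-s)^2ds\le\beta_t^2,\qquad\text{where }\ \beta_t=C'(1+|t_i-a_i|)^{-(\alpha-d)/2}.$$
Since $\delta(\alpha-d)/2>d$,
$$B:=\int_{\Gamma_i\cap H}\beta_t^\delta\,dt=C''\int_0^\infty(1+x)^{d-1-\delta(\alpha-d)/2}\,dx<\infty .$$
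Each $D_t/\beta_t$ is distributed as the image of $Z$ under a linear contraction. Jensen's inequality for the probability measure $\beta_t^\delta\,dt/B$ on $\Gamma_i\cap H$ therefore bounds (13) by
$$M=\mathbb E\exp\Big(\frac{CB}{4p}|Z|^\delta\Big)<\infty .\qquad∎$$

**Proof of Theorem 4.** Take independent white noises $w^K$, one for each $K\subset\{1,\dots,d\}$. Given $a$, let $\Sigma(t,s)$ be the set of $i$ such that exactly one of $t,s$ lies in $H_i^+$. Define
$$G_t^J=\int\varphi(t,s)\,w^{J\cap\Sigma(t,s)}(ds),\qquad X^I=\sum_{J\subset I}(-1)^{|I\setminus J|}\,\psi(G^J).$$
Each $G_t^J$ is standard Gaussian, so $X^I$ is centered. Also $X^\emptyset$ is distributed as $X$.

The field $X^I$ depends on $a$ only through $(a_i)_{i\in I}$. The other coordinates of $a$ are thus free to specify $Q_I(a)$ or the next cut. It therefore suffices to prove the following two claims.

*Claim 1. For $i\notin I$, the field $X^{I\cup\{i\}}$ is a leak of $X^I$ along $\{t_i=a_i\}$.*

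The field $X^I$ is a function of $W=(w^K)_{K\subset I}$, and $W'=(w^{K\cup\{i\}})_{K\subset I}$ is an independent copy of $W$. Let $W^\pm$ equal $W$ on $H_i^\pm$ and $W'$ on $H_i^\mp$. Then $W^-$ and $W^+$ are mutually independent and distributed as $W$. So $(X^I(W),X^I(W^-),X^I(W^+))$ is a split.

For $t\in H_i^\pm$ and $J\subset I$, replacing $W$ by $W^\pm$ turns $G_t^J$ into $G_t^{J\cup\{i\}}$. Hence the leak of this split is $X^{I\cup\{i\}}$.

*Claim 2. There is $C_0$ such that $\mathbb E\exp\big(C_0^{-1}\int_{Q_I(a)}|X_t^I|\,dt\big)\le2$ for all $I$ and $a$.*

Since $\mathbb Ee^{Y/q}\le(\mathbb Ee^Y)^{1/q}$ for $q\ge1$, any uniform finite bound in place of $2$ is enough. For $I=\emptyset$, use (2) and Jensen's inequality on the unit cube.

Let $I\ne\emptyset$. If $t\in Q_I(a)$ and $i\in I$ maximizes $|t_i-a_i|$, then $t\in\Gamma_i$. Pairing $J$ with $J\cup\{i\}$ gives
$$\int_{Q_I(a)}|X^I_t|\,dt\le\sum_{i\in I}\ \sum_{J\subset I\setminus\{i\}}\ \sum_O\ \int_{\Gamma_i\cap O}\big|\psi(G_t^{J\cup\{i\}})-\psi(G_t^J)\big|\,dt,$$
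where $O$ runs over the $2^d$ orthants with vertex $a$.

For $t\in O$, the set $\Sigma(t,s)$ depends only on $s$. So on $O$ we have $G^J=\varphi\star\omega$ and $G^{J\cup\{i\}}=\varphi\star\omega'$ for two white noises $\omega,\omega'$. They agree on the half-space $H_i^\pm$ containing $O$. Outside it, $\omega'$ uses only the noises $w^K$ with $i\in K$, which $\omega$ never uses. Lemma 7 thus applies to each of the at most $d4^d$ terms, and by convexity
$$\mathbb E\exp\Big(\frac1{4p\,d4^d}\int_{Q_I(a)}|X_t^I|\,dt\Big)\le M .$$
This proves Claim 2, so $X$ is splittable.

It remains to check (3) and (4) for the Gaussian Entire Function. The kernel of Section 4 admits the majorant (3) for every $\alpha$. As in [T5], for $u=Z+x+y$ and $u'=Z+x-y$ in $\mathbb R^2$,
$$\exp\big|\log|u|-\log|u'|\big|\le1+2|y|\big(|u|^{-1}+|u'|^{-1}\big).$$
Moreover $\sup_x\mathbb E|Z+x|^{-1}<\infty$, because $Z$ has a bounded density in the plane. Hence (4) holds with $\delta=1$. ∎
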